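\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\poa}{\mathrm{pPoA}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\title{A Least-Squares Derivation of the Pure Price of Anarchy for
Networked Resource Allocation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns resource allocation games in which an information network
determines which agents observe one another. Singh and Brown showed that the pure
price of anarchy (pPoA) of such games is given exactly by a linear program (LP),
for every network, basis function and utility design. We give a short,
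self-contained proof of their theorem in full generality. When a proposed bound is
infeasible for the LP, we minimize the sum of the squared constraint violations and
use the remaining violations as the resource values of a game. The first-order
conditions of the minimization are equilibrium conditions of this game, and the
minimum is the amount by which the game breaks the bound. The proof needs no primal
program, duality theorem, cyclic construction or potential function. The optimal
utility design and the closed-form result for supermodular objectives follow in a
few lines each.
\end{abstract}

\section{Introduction}
In sensor coverage, target assignment and similar tasks, a team of agents must
share resources without a central coordinator. A common solution is to give each
agent a local utility function and let the team settle at a Nash equilibrium. The
design is then judged by its \emph{price of anarchy} \cite{KP}, the worst-case
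ratio of the system objective at equilibrium to its optimal value.

For agents that all observe one another, Paccagnan, Chandan and Marden \cite{PCM}
computed this ratio by a linear program (LP). Singh, Wesley and Brown \cite{SWB}
and Singh and Brown \cite{SB} extended the LP to arbitrary information networks.
The resulting formula for the \emph{pure price of anarchy} (pPoA),
\cite[Theorem~6]{SB}, is the main theorem of \cite{SB}, and the other theorems
there on supermodular and set cover games are deduced from it.

The existing proofs of this formula \cite{SWB,SB} follow the plan of \cite{PCM}.
They restrict and normalize the class of games, relax the equilibrium conditions to
get a primal LP, and show that its feasible set is bounded. They then realize each
primal solution by a cyclic arrangement of resources and verify the equilibrium
with potential functions. Finally they apply strong duality and discard redundant
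constraints by a case analysis.

We aim to reach the same theorem directly. Our contributions are as follows:
(i) a proof of \cite[Theorem~6]{SB}, stated here as Theorem~\ref{thm:lp}, from one
counting identity and the fact that a gradient vanishes at a minimum; (ii) a rule
that turns any infeasible bound into a game violating it; (iii) short deductions of
the supermodular result \cite[Theorem~1]{SB} and of the LP for optimal utility
design. The statements are those of \cite{SWB,SB}; what is new is the proof.

Several ingredients come from earlier work. Deriving a guarantee from a sum of
equilibrium inequalities is the smoothness argument of Roughgarden \cite{Rough}. We
use it in the generalized form of Chandan, Paccagnan and Marden \cite{CPM}, who
treat full information with a single multiplier. A game with one resource for each
pair of sets of agents is the representative model of Bil\`o \cite{Bilo}, who
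obtains the resource coefficients from a primal--dual pair of LPs. Certifying the
infeasibility of linear inequalities by a least-squares residual is also a known
device; see Dax \cite{Dax} and Contesse, Hiriart-Urruty and Penot \cite{CHP}. Our
observation is that, in Bil\`o's model, this residual is itself the required game.
It is automatically symmetric among similar agents, and the existence of a
minimizer, which takes work for general inequalities, is immediate here. No result
of these papers is assumed in our proofs.

\section{Problem Description}
We use the model of \cite{SB} and write $[p]=\{1,\dots,p\}$. The set of agents is
$N=[n]$. A finite set $\R$ of resources is given, with values $v_r\ge0$, and agent
$i$ chooses an action from a nonempty set $\A_i\subseteq2^{\R}$. For a profile
$\sigma\in\A=\A_1\times\dots\times\A_n$, let $|\sigma|_r$ count the agents that
select $r$. The system objective is
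\begin{equation}
W(\sigma)=\sum_{r\in\R}v_r\,w(|\sigma|_r),
\end{equation}
where the \emph{basis function} satisfies $w(0)=0$ and $w(m)>0$ for $m\in[n]$. As
in \cite{SB}, it is scaled so that $w(1)=1$.

\subsection{Information Graph and Classes}
The agents are partitioned into classes $\C_1,\dots,\C_k$ of sizes
$\kappa_j\ge1$. Each class has an index set $\O_j\subseteq[k]$ with $j\in\O_j$, and
its members observe exactly the agents in $\N_j=\bigcup_{l\in\O_j}\C_l$. Put
$s_j=|\N_j|$. We call $(\C,\N)$ the \emph{information network}. Every information
graph has this form, since the classes may be singletons.

\subsection{Local Utilities and Utility Generating Mechanism}
A \emph{utility generating mechanism} $f=\{f_j\}_{j\in[k]}$ consists of arbitrary
functions $f_j:[s_j]\to\mathbb{R}$, extended by $f_j(0)=f_j(s_j+1)=0$. Let
$|\sigma|_r^{\N_j}$ count the agents of $\N_j$ that select $r$. An agent
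$i\in\C_j$ receives
\begin{equation}
U_i(\sigma)=\sum_{r\in\sigma_i}v_r\,f_j\big(|\sigma|_r^{\N_j}\big).
\end{equation}
A profile $\sigma$ is a \emph{pure Nash equilibrium} (PNE) if
$U_i(\sigma)\ge U_i(\tau_i,\sigma_{-i})$ for every $i\in N$ and $\tau_i\in\A_i$.

\subsection{Pure Price of Anarchy for Network $(\C,\N)$}
Fix $f$, $w$ and $(\C,\N)$, and let the resources, values and action sets vary. Let
$\G$ be the class of the resulting games that have a PNE and satisfy
$\max_{\tau\in\A}W(\tau)>0$. Then
\begin{equation}
\poa(f,w,\C,\N)=\inf_{G\in\G}\;
\frac{\min_{\sigma\in\mathrm{PNE}(G)}W(\sigma)}{\max_{\tau\in\A}W(\tau)}.
\end{equation}
We omit the arguments when they are clear.

\section{Supermodular Games}
We begin with a case that has a closed form. Suppose that $w$ is non-decreasing and
convex, so that the system objective is supermodular. The
\emph{communication-denied} mechanism is $f_j(m)=1$ for all $j\in[k]$ and
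$m\in[s_j]$. The following is \cite[Theorem~1]{SB} (proof in
Appendix~\ref{app:sup}).

\begin{theorem}\label{thm:sup}
Let $w$ be non-decreasing and convex, and let $(\C,\N)$ be any network.
\begin{enumerate}
\item[(i)] Every mechanism has $\poa\le n/w(n)$.
\item[(ii)] The communication-denied mechanism has $\poa=n/w(n)$.
\end{enumerate}
\end{theorem}

\section{Arbitrary Games}\label{sec:arb}
We now drop all shape assumptions on $w$ and turn to the main theorem.

\subsection{Notations for LP}
A \emph{configuration} is a tuple $t=(t_1,\dots,t_k)$ in which each
$t_j=(a_j,x_j,b_j)$ is a triple of nonnegative integers with
$a_j+x_j+b_j\le\kappa_j$. Let $\I$ be the set of all configurations, and let
\begin{equation}
\I_\R=\{t\in\I:\ \text{for each } j,\ \ a_jx_jb_j=0\ \text{ or }\
a_j+x_j+b_j=\kappa_j\}.
\end{equation}
For $t\in\I$ define
\begin{equation}
A_t=\sum_{j\in[k]}(a_j+x_j),\qquad
B_t=\sum_{j\in[k]}(b_j+x_j),\qquad
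A_{t,j}=\sum_{l\in\O_j}(a_l+x_l),
\end{equation}
and abbreviate
\begin{equation}
\delta_j(t)=a_jf_j(A_{t,j})-b_jf_j(A_{t,j}+1).
\end{equation}

\subsection{LP Deriving the pPoA for any Mechanism}
The next statement is \cite[Theorem~6]{SB} (proof in Appendix~\ref{app:lp}).

\begin{theorem}[LP characterizing the pPoA]\label{thm:lp}
Let the network $(\C,\N)$, basis function $w$ and mechanism $f$ be arbitrary.
\begin{enumerate}
\item[(i)] If $f_j(1)\le0$ for some $j\in[k]$, then $\poa=0$.
\item[(ii)] If $f_j(1)>0$ for all $j\in[k]$, then the LP
\begin{equation}\label{eq:lp}
\begin{aligned}
\mu^*=&\min_{\mu\in\mathbb{R},\ \lambda\in\mathbb{R}^k_{\ge0}}\ \mu
\qquad\text{subject to}\\
&\ w(B_t)+\sum_{j\in[k]}\lambda_j\delta_j(t)\le\mu\,w(A_t)
\qquad\text{for all }t\in\I_\R
\end{aligned}
\end{equation}
attains a finite minimum, and $\poa=1/\mu^*$.
\end{enumerate}
\end{theorem}

The multipliers can be absorbed into the mechanism. This gives the design result of
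\cite[Theorem~3]{SWB} and \cite[Remark~2]{SB} (proof in Appendix~\ref{app:lp}).

\begin{corollary}[Optimal pPoA]\label{cor:opt}
In \eqref{eq:lp}, set every $\lambda_j=1$ and treat the numbers $f_j(m)$,
$m\in[s_j]$, as unknowns. If $(\mu^{\rm opt},f^{\rm opt})$ solves this LP, then
$f^{\rm opt}$ maximizes the pPoA, and the maximum is $1/\mu^{\rm opt}$.
\end{corollary}

\subsection{Games from Constraint Violations}
The substance of Theorem~\ref{thm:lp} is that every infeasible $\mu>0$ is refuted
by a game. Ours has a resource $(P,Q)$ for each pair of subsets of $N$. In one
profile $\sigma$ this resource is selected by the agents of $P$, and in another
profile $\tau$ by those of $Q$. Each resource has a configuration, and hence an
inequality of the form in \eqref{eq:lp}. We choose $\lambda$ to minimize the sum of
the squared violations of these inequalities and give each resource a value equal
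to its violation. Then $\sigma$ is a PNE and
\[
W(\tau)-\mu W(\sigma)=\sum_r v_r^2>0 .
\]

As an illustration, take two agents with $w(1)=w(2)=1$, where agent~2 observes
agent~1 but not conversely. Let $f_1(1)=f_2(1)=1$ and $f_2(2)=0$. For $\mu=3/2$, a
minimizer is $\lambda=(2/3,1)$. The resources of positive value are
$(\emptyset,\{1\})$, $(\{1\},\{2\})$ and $(\{1,2\},\{2\})$, with values $1/3$,
$1/6$ and $1/6$. Thus $W(\sigma)=1/3$ and $W(\tau)=2/3$, and both sides of the
equation above equal $1/6$.

Table~\ref{tab:cmp} compares the two proofs. Our game has $4^n$ resources, far more
than the game in \cite{SB} when the classes are large. This does not affect the
theorem, because $\G$ puts no limit on the number of resources.

\begin{table}[h]
\centering
\caption{Steps in the two proofs of Theorem~\ref{thm:lp}}\label{tab:cmp}
\begin{tabular}{ll}
\hline
\textbf{In \cite[Appendix A]{SB}} & \textbf{Here}\\
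\hline
Restriction and normalization of the games (Lemmas 1 and 2) & Not needed\\
Relaxation, primal LP and its boundedness (Theorem 7) & Not needed\\
Strong duality & A gradient vanishes\\
Cyclic assignment of blocks of resources (Lemma 3) & All pairs $(P,Q)$\\
A potential function for each class (Lemma 4) & Exchange two agents\\
Four cases to pass from $\I$ to $\I_\R$ & One midpoint\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}
The LP for the pure price of anarchy of networked resource allocation games follows
from a single identity. The identity gives the guarantee when the constraints can
be satisfied, and it gives a counterexample at the least-squares multipliers when
they cannot. In that counterexample every agent is indifferent between its two
actions, as is known to happen in worst-case instances of related games \cite{HCB}.
It would be interesting to apply the same choice of resource values to coalitional
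deviations, or to approximate equilibria.

\appendices
\section{Proofs of Section~\ref{sec:arb}}\label{app:lp}

\subsubsection*{Proof of Theorem~\ref{thm:lp}}
For part (i), take a single resource $r$ of value $1$. Give one agent of $\C_j$ the
actions $\emptyset$ and $\{r\}$, and give all other agents only $\emptyset$. Since
$f_j(1)\le0$, the all-empty profile is a PNE. Its objective is $0$, while the
optimum is $1$.

For part (ii), given $\mu$, define for $t\in\I$ and $\lambda\in\mathbb{R}^k$
\[
h_t(\lambda)=w(B_t)-\mu\,w(A_t)+\sum_{j\in[k]}\lambda_j\delta_j(t).
\]
Call $\mu$ \emph{feasible} if some $\lambda\ge0$ has $h_t(\lambda)\le0$ for all
$t\in\I_\R$. A feasible $\mu$ is at least $1$, by the configuration whose only
nonzero entry is $x_1=1$.

\medskip\noindent\textbf{Step 1: An identity.}
Let $\sigma,\tau$ be two profiles of any game, and put
$D_i=U_i(\sigma)-U_i(\tau_i,\sigma_{-i})$. Assign to each resource $r$ the
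configuration $t(r)$ in which $a_j$, $x_j$ and $b_j$ count the agents of $\C_j$
that select $r$ in $\sigma$ only, in both profiles, and in $\tau$ only. Then
$|\sigma|_r=A_{t(r)}$, $|\tau|_r=B_{t(r)}$ and $|\sigma|_r^{\N_j}=A_{t(r),j}$.
Since agents observe themselves, for $i\in\C_j$ we have
\begin{equation}\label{eq:D}
D_i=\sum_{r\in\sigma_i\setminus\tau_i}v_rf_j(A_{t(r),j})
-\sum_{r\in\tau_i\setminus\sigma_i}v_rf_j(A_{t(r),j}+1).
\end{equation}
Summing over the class gives
\begin{equation}\label{eq:class}
\sum_{i\in\C_j}D_i=\sum_{r}v_r\,\delta_j(t(r)),
\end{equation}
and therefore, for every $\lambda$,
\begin{equation}\label{eq:id}
\sum_{r}v_r\,h_{t(r)}(\lambda)
=W(\tau)-\mu W(\sigma)+\sum_{j\in[k]}\lambda_j\sum_{i\in\C_j}D_i .
\end{equation}

\medskip\noindent\textbf{Step 2: If $\mu$ is feasible, then $\poa\ge1/\mu$.}
Let $\lambda\ge0$ witness feasibility. Among the maximizers of $h_t(\lambda)$ over
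$t\in\I$, choose one with $\sum_jx_j$ least. If $t\notin\I_\R$, then some $j$ has
$a_j,x_j,b_j\ge1$ and $a_j+x_j+b_j<\kappa_j$. Adding $\pm(1,-1,1)$ to $t_j$ gives
two configurations $t^\pm\in\I$ and changes none of
$A_t,B_t,A_{t,1},\dots,A_{t,k}$. Hence $h_t=(h_{t^+}+h_{t^-})/2$, so $t^+$ is also
a maximizer, contrary to the choice of $t$. Thus $t\in\I_\R$, and the inequality
$h_t(\lambda)\le0$ extends to all of $\I$.

Now let $\sigma$ be a PNE and $\tau$ an optimal profile of a game in $\G$. The left
side of \eqref{eq:id} is nonpositive and every $D_i\ge0$, so
$W(\tau)\le\mu W(\sigma)$.

\medskip\noindent\textbf{Step 3: If $\mu>0$ is infeasible, then $\poa<1/\mu$.}
Let $\R=\{(P,Q):P,Q\subseteq N\}$ and $\A_i=\{\sigma_i,\tau_i\}$, where
\[
\sigma_i=\{(P,Q):i\in P\},\qquad \tau_i=\{(P,Q):i\in Q\}.
\]
Every $t\in\I$ equals $t(r)$ for some $r\in\R$. To choose the values, consider the
continuously differentiable function
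\[
F(\lambda)=\sum_{r\in\R}\max\{h_{t(r)}(\lambda),0\}^2,
\qquad\lambda\in\mathbb{R}^k .
\]
For $i\in\C_j$, the resources $(\{i\},\emptyset)$ and $(\emptyset,\{i\})$ have
$h_{t(r)}(\lambda)$ equal to
\[
\lambda_jf_j(1)-\mu\qquad\text{and}\qquad 1-\lambda_jf_j(1),
\]
respectively. Since $f_j(1)>0$, it follows that $F(\lambda)\to\infty$ as
$\|\lambda\|\to\infty$. So $F$ has a minimizer $\lambda$. Moreover $F(\lambda)>0$,
for otherwise every $h_t(\lambda)\le0$, the second expression forces each
$\lambda_j>0$, and $\mu$ would be feasible. Set
\[
v_r=\max\{h_{t(r)}(\lambda),0\}.
\]
The gradient of $F$ vanishes at $\lambda$, so by \eqref{eq:class}, for every $j$,
\[
0=\frac12\frac{\partial F}{\partial\lambda_j}(\lambda)
=\sum_r v_r\,\delta_j(t(r))=\sum_{i\in\C_j}D_i .
\]
Exchanging two agents $i,i'\in\C_j$ in $P$ and $Q$ permutes the resources,
preserves $t(r)$ and hence $v_r$, and carries $\sigma_i,\tau_i$ onto
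$\sigma_{i'},\tau_{i'}$. So $D_i=D_{i'}$ by \eqref{eq:D}. Consequently every
$D_i=0$, and $\sigma$ is a PNE. Identity \eqref{eq:id} now reads
\[
W(\tau)-\mu W(\sigma)=\sum_rv_r^2=F(\lambda)>0 .
\]
In particular $W(\tau)>0$, so the game lies in $\G$, and
$\poa\le W(\sigma)/W(\tau)<1/\mu$.

\medskip\noindent\textbf{Step 4: The value of the LP.}
Let $\bar w=\max_mw(m)$ and $\lambda_j=\bar w/f_j(1)$. If $A_t=0$, then
$h_t(\lambda)=w(B_t)-\bar wB_t\le0$. The finitely many other constraints have
$w(A_t)>0$, so they hold for large $\mu$. Hence some $\mu$ is feasible, and
$\poa>0$. By Steps 2 and 3, the feasible values of $\mu$ are exactly those with
$\mu\ge1/\poa$. The least of them is $\mu^*=1/\poa$. \eop

\begin{remark}
The direction $(1,-1,1)$ in Step 2 is the one used in \cite{PCM,SB}; the midpoint
argument replaces their case analysis. The choice of the values $v_r$ in Step 3 is
what removes the primal program and duality.
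\end{remark}

\subsubsection*{Proof of Corollary~\ref{cor:opt}}
If $(\mu,f)$ is feasible for the design LP, the configuration whose only nonzero
entry is $b_j=1$ gives $f_j(1)\ge1$. By Theorem~\ref{thm:lp}, $f$ then has
$\poa\ge1/\mu$. Conversely, let $f$ have $\poa>0$. By Theorem~\ref{thm:lp}, all
$f_j(1)>0$ and \eqref{eq:lp} has a solution $(\mu^*,\lambda^*)$. Then
$(\mu^*,\{\lambda_j^*f_j\}_j)$ is feasible for the design LP, so $f$ has
$\poa=1/\mu^*\le1/\mu^{\rm opt}$. \eop

\section{Proof of Theorem~\ref{thm:sup}}\label{app:sup}
Put $L=w(n)/n$. Convexity, $w(0)=0$ and $w(1)=1$ give $m\le w(m)\le Lm$ for
$0\le m\le n$.

For part (i), Theorem~\ref{thm:lp}(i) lets us assume that all $f_j(1)>0$. Let
$(\mu,\lambda)$ be feasible for \eqref{eq:lp}; we test the same constraints as
\cite{SB}. The configuration whose only nonzero entry is $a_j=1$ gives
$\lambda_jf_j(1)\le\mu$. The configuration with $t_j=(0,0,\kappa_j)$ for all $j$
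then gives
\[
w(n)\le\sum_{j\in[k]}\kappa_j\lambda_jf_j(1)\le n\mu .
\]
Hence $\mu^*\ge L$.

For part (ii), note that $a_j>0$ implies $A_{t,j}\in[s_j]$, and $b_j>0$ implies
$A_{t,j}+1\in[s_j]$. So the communication-denied mechanism has
$\delta_j(t)=a_j-b_j$, and $\sum_j\delta_j(t)=A_t-B_t$. Taking
$\mu=\lambda_1=\dots=\lambda_k=L$, we get
\[
h_t(\lambda)=\big(w(B_t)-LB_t\big)+L\big(A_t-w(A_t)\big)\le0
\]
for every $t$. Hence $\mu^*=L$, and $\poa=n/w(n)$. \eop

\end{document}
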